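\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,xspace,microtype}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\etal}{\emph{et al.}\xspace}
\newcommand{\eps}{\varepsilon}

\title{Local Routing on Arbitrary Plane Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A geometric graph on $n$ points in the plane is a $\rho$-spanner if every two vertices are joined by a path of length at most $\rho$ times their Euclidean distance. Competitive local routing algorithms are known for a number of specific plane spanners. We consider what can be guaranteed when all we know is that the graph is a plane spanner. We first show that the existence of short paths does not imply that they can be found locally: for every sufficiently large constant $\rho$, the best competitive ratio on plane $\rho$-spanners is $n^{1/2-\Theta(1/\rho)}$. Even on triangulations with spanning ratio $\sqrt{2}+\eps$, every deterministic algorithm has ratio $\Omega(\log n)$ and every randomized algorithm has ratio $\Omega(\sqrt{\log n/\log\log n})$. These lower bounds allow unlimited memory. We then show that triangulations are nevertheless much easier than other plane spanners: a single 1-local algorithm without memory has ratio $\rho^5\, 2^{O(\sqrt{\log n})}$ on every triangulation that is a $\rho$-spanner. The exponent $\sqrt{\log n}$ is optimal, up to a constant factor, among algorithms that stay on the triangles crossed by the segment from the source to the destination.
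\end{abstract}

\section{Introduction}
A short path in a network is only useful if a message can find it. In \emph{local} routing, the message has to do so without a map: each vertex picks the next edge using the coordinates of the source, the destination and the vertices in its own neighborhood. The networks we consider are geometric graphs, in which the vertices are points in the plane and each edge is a line segment whose weight is its length. A routing algorithm is \emph{competitive} if the distance it travels is within a constant factor of the length of a shortest path.

Competitive routing is impossible on general plane graphs. Bose~\etal~\cite{Convex} showed that every deterministic algorithm loses a factor $\Omega(\sqrt{n})$ on some triangulation with $n$ vertices, and Bose, Fagerberg, van Renssen and Verdonschot~\cite{Constraints} proved the same bound for the constrained $\Theta_6$-graph. These constructions contain pairs of vertices that are close in the plane but far apart in the graph. A \emph{spanner} is a graph without such pairs: its \emph{spanning ratio}, the largest ratio between the graph distance and the Euclidean distance of two vertices, is bounded by a constant.

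On spanners there is a long line of positive results. Competitive algorithms are known for the $L_1$-Delaunay triangulation~\cite{Chew}, the Delaunay triangulation~\cite{Triangulations,UpperLower,Improved}, triangulations with the diamond property~\cite{Diamond}, the half-$\Theta_6$-graph~\cite{HalfTheta}, and certain spanners of bounded degree and low weight~\cite{Light}. In the presence of line segment constraints, such an algorithm is known for visible vertices of the constrained half-$\Theta_6$-graph~\cite{Constraints}. Each of these results relies on empty regions that come from the definition of the graph. Finding a short path can cost more than following it: the half-$\Theta_6$-graph has spanning ratio~2, while its best deterministic routing ratio is $5/\sqrt{3}$~\cite{HalfTheta}. This gap, however, is only a constant. It leaves open the question behind all of these results: does every plane spanner admit competitive local routing, and if not, how much is lost?

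In this paper, we show that the answer is no, and that the loss depends strongly on whether the graph is triangulated. On any graph of constant spanning ratio $\rho$, an exhaustive search achieves ratio $O(\sqrt{n})$. For plane spanners this can be improved only slightly: we prove a lower bound of $\Omega(n^{1/2-25/\rho})$ (Theorem~\ref{thm:tree}) and an upper bound of $O(\rho^5 n^{1/2-c/\rho})$ for an absolute constant $c>0$ (Theorem~\ref{thm:plane}). A constant ratio remains impossible on triangulations with spanning ratio $\sqrt{2}+\eps$, which is less than the worst-case spanning ratio of the Delaunay triangulation~\cite{XiaZhang}. There, deterministic algorithms lose a factor $\Omega(\log n)$ and randomized algorithms lose a factor $\Omega(\sqrt{\log n/\log\log n})$ (Theorems~\ref{thm:det} and~\ref{thm:rand}).

On the positive side, we give one deterministic 1-local 0-memory algorithm whose ratio is $2^{O(\sqrt{\log n})}=n^{o(1)}$ on \emph{every} triangulation of constant spanning ratio (Theorem~\ref{thm:upper}). It does not need to know $\rho$ or $n$. Like most algorithms for triangulations, it uses only the triangles crossed by the segment from the source to the destination. On general triangulations, such algorithms lose a factor $\Omega(n)$~\cite{NonVisible}. We show that on spanners their best ratio is $2^{\Theta(\sqrt{\log n})}$ (Theorem~\ref{thm:sleeve}). For unrestricted deterministic algorithms on triangulations, we do not close the gap between $\log n$ and $2^{O(\sqrt{\log n})}$.

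\section{Preliminaries}
\label{sec:prelim}
We write $|uv|$ for the Euclidean distance between two points and $\delta(u,v)$ for the length of a shortest path between two vertices of a geometric graph $G$. The graph is a \emph{$\rho$-spanner}, for $\rho\geq 1$, if $\delta(u,v)\leq\rho|uv|$ for all vertices $u$ and $v$. It is \emph{plane} if its edges meet only at common endpoints. A \emph{triangulation} is a plane graph whose bounded faces are triangles and cover the convex hull of the vertices. For a set $U$ of points, $N_d(U)$ is the least number of axis-parallel squares of side $d$ that cover $U$. Logarithms have base~2.

Next, we describe the routing model, which follows~\cite{Constraints}. A message travels from a source $s$ to a destination $t$. A routing algorithm is \emph{$k$-local} if the edge it follows at a vertex $u$ depends only on $s$, $t$, the part of the graph within $k$ edges of $u$, and a memory that travels with the message. Vertices are identified by their coordinates, and $k$ is a constant. A \emph{0-memory} algorithm does not use the memory. A \emph{randomized} algorithm may also use random bits, and we measure the expected distance it travels on a fixed graph.

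An algorithm is \emph{$c$-competitive} if it travels at most $c\cdot\delta(s,t)$. Our upper bounds prove the stronger bound $c\cdot|st|$. Our lower bounds concern graphs with at most $n$ vertices, and hold even if the algorithm knows $n$ and $\rho$. For randomized algorithms, we give a distribution over graphs on which every deterministic algorithm travels far in expectation. By averaging, every randomized algorithm then travels far on one of these graphs.

We assume that no three vertices are collinear. The lower bounds are easier to describe with collinear vertices, but each of them takes its vertices from a finite set that is fixed in advance. We can perturb this set into general position, making the outer boundary strictly convex in Section~\ref{sec:rows}. This keeps the graphs plane and changes all distances by a factor arbitrarily close to~1.

\section{Lower Bounds on Local Routing}

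\subsection{Plane Spanners}
We attach the destination to one of many indistinguishable leaves, an idea used by Kuhn~\etal~\cite{AFR} for unit disk graphs. To obtain a spanner, we use the classical H-tree layout and leave narrow corridors at every scale.

\begin{theorem}
\label{thm:tree}
For every constant $\rho>50$, no deterministic or randomized $k$-local routing algorithm is $o(n^{1/2-25/\rho})$-competitive on all plane $\rho$-spanners, whatever memory it uses. This holds even for trees of maximum degree~3.
\end{theorem}
\begin{proof}
Let $\eps=25/\rho$ and $\lambda=(1-\eps)/2$. We build a hierarchy of squares of depth $K>k$, with root $[-1,1]^2$. A square of depth less than $K$, with center $c$ and side $2a$, has four children, with centers $c+(\pm a/2,\pm a/2)$ and side $2\lambda a$. The children have distance $\eps a/2$ from the boundary of the square and from its horizontal and vertical midlines. We connect $c$ to the two vertices $c\pm(a/2,0)$, and each of these to the centers of the children directly above and below it.

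The only edge that enters a square from outside is the vertical edge to its center. It passes through the midpoint of the top or the bottom side, and we call the midpoint of the opposite side the \emph{exit} of the square. The source $s$ is the center of the root, and $t=(0,1)$ is the exit of the root.

Next, we pick a square of depth $K$ uniformly at random and add an \emph{escape path} from its center to $t$. The path first goes to the exit of this square. From the exit of a square, it continues vertically to the boundary of the parent, and then follows the left or right half of that boundary to the exit of the parent. The result is a plane tree of maximum degree~3 with $\Theta(4^K)$ vertices.

To bound the spanning ratio, take two vertices $u$ and $v$, and let $2a$ be the side of the smallest square of the hierarchy that contains both. The vertices of this square that lie in none of its children are at least $a/2$ from each other and at least $\eps a/2$ from the children. The children are $\eps a$ apart. Hence, $|uv|\geq\eps a/2$. The path from the center of the square to the center of a child has length $a$, and the escape path from the exit of a child to the exit of the square has length at most $4a$. Since sides shrink by a factor at least~2 per level, $\delta(u,v)\leq 2a+2a+8a$. Thus, the spanning ratio is at most $24/\eps<\rho$.

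Finally, consider the $4^{K-k}$ centers of depth $K-k$. Until the message visits the one that leads to the escape path, it sees no part of that path. So a deterministic algorithm visits these centers in a fixed order, and in expectation it visits at least half of them. Each is entered by its own edge, of length at least $\lambda^{K-k}$. Since $1-\eps\geq 4^{-\eps}$ for $\eps\leq 1/2$, the expected distance traveled is at least
\[
\tfrac12(4\lambda)^{K-k}=\Omega\big(2^K(1-\eps)^K\big)=\Omega\big(4^{(1/2-\eps)K}\big).
\]
As $\delta(s,t)\leq 12$, the theorem follows.
\end{proof}

\subsection{Triangulations}
\label{sec:rows}
In a triangulation, long horizontal edges act as obstacles. As in~\cite{Map,Convex,Constraints}, we put such obstacles in front of the message. In a spanner, a wide obstacle also needs to be tall, so obstacles of one size cost the message only a constant per unit of height. We therefore use many sizes, arranged such that their costs add up for the message but not for the shortest path.

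Fix integers $b\geq 6$ and $K\geq 1$ and a real $\eta\in(0,1]$, and let $W=Kb^K$. We start with the points $(\eta x,y)$ for all integer \emph{columns} $-W-1\leq x\leq W$ and \emph{rows} $0\leq y<b^K$. The first and last column are \emph{outer} columns and the others are \emph{inner} columns. For $0\leq j\leq K$, a \emph{$j$-interval} is a set $\{ib^j,\dots,(i+1)b^j-1\}$, and the integer $i$ is its index. A \emph{$j$-block} is a $j$-interval of rows. A \emph{$j$-square}, or square of level $j$, consists of the points of a $j$-block that lie in one $j$-interval of inner columns.

We write row numbers in base $b$, where digit $j$ is the coefficient of $b^j$. For $j<K$, a $j$-block is \emph{active} if digit $j$ of its rows is $\lfloor b/2\rfloor$. In every active $j$-block we \emph{delete} some $j$-squares, but never four consecutive ones. Which squares are deleted is specified later. A square \emph{survives} if it is not contained in a deleted square.

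The vertices of $G$ are the points that lie in no deleted square. We connect consecutive vertices of each row, and vertices of consecutive rows that lie in the same column. We then triangulate the strip between each two consecutive rows, by a rule that depends only on these two rows. The vertices $s$ and $t$ lie in column~0 of the bottom and top row.

Consider rows $y$ and $y+1$, and let $j$ be the position of the lowest non-zero digit of $y+1$. We use the following property several times.
\begin{quote}
($*$) The two rows lie in the same block at every level above $j$, and neither lies in an active block at a level below $j$. At most one of their two $j$-blocks is active.
\end{quote}
In particular, the columns present in one of the two rows include those present in the other. A \emph{track} consists of one vertex, in column $x(y)$, for each row $y$ of an interval $[y_1,y_2]$. Its \emph{variation} is $\sum_y|x(y+1)-x(y)|$. By moving horizontally in the fuller of each two consecutive rows, we can follow a track of variation $V$ by a path of length $y_2-y_1+\eta V$. We call $G$ \emph{passable} if every surviving $j$-square contains a track from its bottom row to its top row with variation at most $10b^j$.

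\begin{lemma}
\label{lem:passable}
If $G$ is passable, then it is a $(\sqrt{2}+78\eta)$-spanner.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be vertices whose columns differ by $X$ and whose rows differ by $Y$. If $Y=0$ or one of them lies in an outer column, then $\delta(u,v)\leq\eta X+Y\leq\sqrt{2}|uv|$. Otherwise, let $b^j\leq Y<b^{j+1}$. Every row between $u$ and $v$ lies in the $(j+1)$-block of $u$ or in that of $v$. These rows meet $m\leq Y/b^j+2\leq 3Y/b^j$ different $j$-blocks.

The $(j+1)$-square that contains $u$ survives, and no four consecutive $j$-squares are deleted. Hence, each $j$-block in the $(j+1)$-block of $u$ has a surviving $j$-square whose columns are within $4b^j$ of the column of $u$. In the remaining $j$-blocks, we pick such a square near the column of $v$. We concatenate the tracks of these squares, restricted to the rows between $u$ and $v$, and connect the ends horizontally to $u$ and $v$. Each of the $m+1$ connections changes the column by at most $8b^j$, except for one that may need $X$ more. The total change is at most $X+10mb^j+8(m+1)b^j\leq X+78Y$. Thus, $\delta(u,v)\leq Y+\eta X+78\eta Y\leq(\sqrt{2}+78\eta)|uv|$.
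\end{proof}

Now fix a deterministic $k$-local algorithm. We may assume that it reaches $t$ on each of these graphs that is passable, as there is nothing to prove otherwise. Let $x_y$ be the column in which the message first enters row $y$, with $x_y=0$ for $y\leq 0$. Edges do not skip rows, so $x_{y-k}$ is determined by the rows below $y$. The \emph{targets} of an active $j$-block with first row $y$ are its $j$-squares that use the $j$-interval containing $x_{y-k}$ or one of the two adjacent $j$-intervals. The block is a \emph{hit} if all of its targets are deleted. The \emph{height} of a $j$-block is $b^j$, so the total height of the active blocks is $Kb^{K-1}$.

\begin{lemma}
\label{lem:hits}
The distance traveled is at least $\eta/k$ times the total height of the hits.
\end{lemma}
\begin{proof}
If the message visits an outer column, it travels at least $\eta W\geq\eta Kb^{K-1}$. Otherwise, a hit of height $b^j$ with first row $y$ implies that $|x_y-x_{y-k}|\geq b^j$. We charge this to the part of the walk between the first visits to rows $y-k$ and $y$. Different active blocks have different first rows, so each step is charged at most $k$ times.
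\end{proof}

\begin{theorem}
\label{thm:det}
For every constant $\eps>0$, no deterministic $k$-local routing algorithm is $o(\log n)$-competitive on all triangulations with spanning ratio at most $\sqrt{2}+\eps$, whatever memory it uses.
\end{theorem}
\begin{proof}
Let $b=6$ and $\eta=\min\{1,\eps/100\}$. We construct the rows from bottom to top, and delete exactly the targets of each active block. (If the message never enters row $y-k$, we take $x_{y-k}=0$.) Thus, each active block loses at most three consecutive squares.

We show that $G$ is passable. Take a surviving $m$-square and pick $\xi_0,\dots,\xi_{m-1}\in\{0,\dots,5\}$ independently and uniformly at random. In each row, we select a column of the square by choosing its digits from position $m-1$ down to position~0. Digit $j$ is $\xi_j$, unless this selects a deleted $j$-square. In that case it is $\xi_j+3 \bmod 6$, which selects a $j$-square that is not deleted. This defines a track. Given the higher digits, each value of digit $j$ has probability at most $1/3$.

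Consider consecutive rows of the square, with $j$ as in~($*$). The selected columns agree in all digits other than $j$. They differ in digit $j$ only if one of the two $j$-blocks is active and $\xi_j$, together with the higher digits, selects one of its deleted squares. This has probability at most $3\cdot 3^{j-m}$ and changes the column by $3\cdot 6^j$. The square meets $6^{m-j-1}$ active $j$-blocks, each with two boundaries. So the expected variation is at most
\[
\sum_{j=0}^{m-1}2\cdot 6^{m-j-1}\cdot 3\cdot 3^{j-m}\cdot 3\cdot 6^j=3\cdot 6^m\sum_{j=0}^{m-1}3^{j-m}\leq\tfrac32\cdot 6^m.
\]
Hence, $G$ is passable, and by Lemma~\ref{lem:passable} its spanning ratio is less than $\sqrt{2}+\eps$.

Every active block is a hit, so by Lemma~\ref{lem:hits} the message travels $\Omega(K6^K)$, while $\delta(s,t)=O(6^K)$. Since $G$ has $2^{O(K)}$ vertices, the theorem follows.
\end{proof}

Against a randomized algorithm we need obstacles everywhere. The shortest path can still avoid them cheaply, because it can use one horizontal movement to pass obstacles of many sizes.

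\begin{theorem}
\label{thm:rand}
For every constant $\eps>0$, no randomized $k$-local routing algorithm is $o(\sqrt{\log n/\log\log n})$-competitive on all triangulations with spanning ratio at most $\sqrt{2}+\eps$, whatever memory it uses.
\end{theorem}
\begin{proof}
For an integer $q\geq 4$, let $b=2q+1$ and $K=q^2$, and let $\eta$ be as before. For each active block, we pick a residue modulo~4 independently and uniformly at random. We delete the squares of the block whose column interval has an index with a different residue.

We first show that every outcome is passable. For convenience, extend the pattern of deleted squares periodically to all integer columns. Define $\Phi(\sigma)=2\sigma^2+1/8$ for $|\sigma|\leq 1/4$, and $\Phi(\sigma)=|\sigma|$ otherwise. Then $\Phi(\sigma)\geq|\sigma|$. Since $\Phi'$ is 4-Lipschitz, we also have $\Phi(\sigma+e)+\Phi(\sigma-e)\leq 2\Phi(\sigma)+4e^2$.

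We claim that for every $m$-block with first row $y_0$, and all reals $\xi$ and $\xi'=\xi+\sigma b^m$, there are reals $x(y_0)=\xi,\,x(y_0+1),\dots,x(y_0+b^m)=\xi'$ such that:
\begin{enumerate}
\item For each row $y$ of the block, the point in column $\lfloor x(y)\rfloor$ lies in no deleted square of level less than $m$.
\item Each $x(y)$ is within $b^m/4$ of the interval between $\xi$ and $\xi'$.
\item The variation of the sequence is at most $b^m(\Phi(\sigma)+8m/q^2)$.
\end{enumerate}

\textbf{Base case:} For $m=0$, the claim follows from $\Phi(\sigma)\geq|\sigma|$.

\textbf{Induction step:} The block consists of $b$ blocks of height $\ell=b^{m-1}$, and only the middle one is active. Let $\sigma_0$ be the point of $[-1/4,1/4]$ closest to $\sigma$, and define $\sigma_1$ by $\sigma_0+2q\sigma_1=b\sigma$. The three slopes are equal or lie in the same linear piece of $\Phi$, so $\Phi(\sigma_0)+2q\Phi(\sigma_1)=b\Phi(\sigma)$. Consider the monotone piecewise linear function from $\xi$ to $\xi'$ with slope $\sigma_0$ on the middle block and slope $\sigma_1$ elsewhere. We shift its middle piece by at most $2\ell$, such that the midpoint of this piece is the center of the interval $[i\ell,(i+1)\ell)$ of a square that is not deleted. The slopes of the two outer pieces become $\sigma_1+e$ and $\sigma_1-e$, with $|e|\leq 2/q$.

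We apply induction to each of the $b$ blocks, taking the end values from this function. In the middle block, the sequence stays within $\ell/8+\ell/4<\ell/2$ of the chosen center, which gives the first property. The second holds since $2\ell+\ell/4\leq b\ell/4$. The variation is at most
\[
\ell\left(b\Phi(\sigma)+\frac{16}{q}+\frac{8b(m-1)}{q^2}\right)\leq b^m\left(\Phi(\sigma)+\frac{8m}{q^2}\right),
\]
which proves the claim.

Given a surviving $m$-square, we let $\xi=\xi'$ be the center of its interval and round the sequence down. This gives a track in the square with variation at most $b^m(1/8+8+1)\leq 10b^m$. So $G$ is passable and Lemma~\ref{lem:passable} applies.

For a deterministic algorithm, the targets of an active block are independent of its residue. Hence, each active block is a hit with probability at least $1/4$. By Lemma~\ref{lem:hits}, the expected distance traveled is $\Omega(Kb^{K-1})=\Omega(q\,b^K)$, while $\delta(s,t)=O(b^K)$. Since $G$ has $2^{O(q^2\log q)}$ vertices, the theorem follows.
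\end{proof}

\section{Routing on Triangulations}
In this section, $G$ is a triangulation and a $\rho$-spanner. We first prove two counting lemmas. We then describe the algorithm and use these lemmas to bound the length of its path. Finally, we show that the analysis is essentially tight.

\subsection{Large Triangles and Long Edges}

\begin{lemma}
\label{lem:triangles}
Let $S$ be a square of side $d$. Only $O(\rho^2)$ triangles of $G$ have a shortest side that has length in $[d,2d)$ and an endpoint in $S$.
\end{lemma}
\begin{proof}
Suppose we have $N$ disjoint trees or circles in the plane, and $T$ tripods, each joining its own center to three of these sets. If the tripods meet each other and these sets only at their tips, then contracting the sets gives a simple planar bipartite graph. By Euler's formula, $3T\leq 2(T+N)$, so $T\leq 2N$.

Let $o$ be the center of $S$ and let $r\in\{3d,5d\}$. Pick a maximal set of vertices within distance $r$ of $o$ that are pairwise more than $d/(4\rho)$ apart. This set has size $O(\rho^2)$. Assign every vertex of $G$ within graph distance $d/4$ of this set to its closest member in the graph, breaking ties by a fixed order. The resulting clusters are connected, have diameter at most $d/2$, and lie within distance $r+d/4$ of $o$. Since $G$ is a $\rho$-spanner, they contain all vertices within distance $r$ of $o$. We take a spanning tree of each cluster.

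Each triangle that we count has two vertices within distance $3d$ of $o$, and no two of its vertices lie in the same cluster. For the triangles whose third vertex is within distance $5d$ of $o$, we use $r=5d$ and draw a tripod inside the triangle to its three vertices. For the other triangles, we use $r=3d$ and add the circle of radius $4d$ around $o$ to the trees. This circle passes through the interior of the triangle, so inside the triangle we can draw a tripod to the two near vertices and the circle. In both cases, there are $O(\rho^2)$ tripods.
\end{proof}

The next lemma is the main reason why triangulations are easier. It states that the endpoints of long edges form a set that is almost one-dimensional.

\begin{lemma}
\label{lem:endpoints}
Let $S$ be an axis-parallel square of side $a$, and let $U$ be the set of vertices in $S$ that have an incident edge of length at least $10\rho a$. For $0<d\leq a$,
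\[
N_d(U)=O\left(\rho\cdot\frac{a}{d}\cdot 4^{\sqrt{\log(a/d)}}\right).
\]
\end{lemma}
\begin{proof}
We scale such that $S=[0,1]^2$, and fix one long edge $e_v$ for each $v\in U$. By splitting $U$ into four classes, we may assume that each $e_v$ leaves $v$ to the left, with slope in $[-1,1]$. Let $x(v)$ be the $x$-coordinate of $v$ and let $h=4\rho$. Then $e_v$ crosses the vertical line $x=-h$. Let $f_v$ be the linear function whose graph contains $e_v$, and define
\[
\tau(v)=f_v(0)+f_v(-h)/h\in[-4,4].
\]
Since the edges do not cross, $\tau$ orders them strictly from bottom to top, and $f_v-f_w$ does not change sign on $[-h,0]$. It follows that $|f_v-f_w|\leq 2|\tau(v)-\tau(w)|$ on $[0,1]$. Using the bound on the slopes, we get
\begin{equation}
\label{eq:lip}
|vw|\leq 2|x(v)-x(w)|+2|\tau(v)-\tau(w)|.
\end{equation}
We also have
\begin{equation}
\label{eq:block}
\tau(u)<\tau(v)<\tau(w)\quad\Longrightarrow\quad x(v)\leq x(u)+\rho|uw|.
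\end{equation}
Indeed, a shortest path from $u$ to $w$ has length at most $\rho|uw|\leq 2\rho$, so it lies in the strip $-h<x\leq x(u)+\rho|uw|$. If~\eqref{eq:block} fails, then $e_v$ crosses this entire strip, with $u$ below it and $w$ above it. The path would then cross $e_v$, which is impossible.

We divide the range of $x$ into \emph{columns} of width $d$. Let $K=\lceil\sqrt{\log(1/d)}\,\rceil$ and $B=2^K$. At level $i\geq 0$, we divide the range of $\tau$ into \emph{slabs} of length $B^{-i}$. A pair of a column and a slab is \emph{occupied} if some vertex of $U$ lies in both. Let $M_i$ be the number of occupied pairs at level $i$, so $M_0=O(1/d)$.

Suppose that $\ell=B^{-i}>d$. For each occupied pair at level $i$, consider the slabs of level $i+1$ inside its slab that are occupied in its column. The lowest and the highest of these account for at most $2M_i$ pairs in total. Now take any other such slab $I$. The column contains a vertex $u$ below $I$ and a vertex $w$ above $I$, both in the same slab of level $i$. By~\eqref{eq:lip}, $|uw|\leq 4\ell$. Let $v$ be the rightmost vertex of $U$ in $I$, over all columns. By~\eqref{eq:block}, $x(v)\leq x(u)+4\rho\ell$. Since the column also contains a vertex of $I$, it intersects $[x(v)-5\rho\ell,\,x(v)]$. This interval depends only on $I$. Hence, each of the $O(B/\ell)$ slabs of level $i+1$ occurs in $O(\rho\ell/d)$ of the remaining pairs, and
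\[
M_{i+1}\leq 2M_i+O(\rho B/d).
\]
The first level $i$ with $B^{-i}\leq d$ satisfies $i\leq K$. At this level, $M_i=O(2^K\rho B/d)=O(\rho\,4^K/d)$. By~\eqref{eq:lip}, the vertices of each occupied pair can be covered by $O(1)$ squares of side $d$.
\end{proof}

\subsection{Routing on the Crossed Triangles}
If $st$ is not an edge, the segment $st$ passes through the interiors of a sequence of triangles, which we call the \emph{crossed} triangles. As in the algorithms of Chew~\cite{Chew} and Bonichon~\etal~\cite{UpperLower}, each step is based on the last crossed triangle at the current vertex. Our rule for choosing a vertex of this triangle does not refer to an empty region.

\medskip
\noindent\textbf{Routing Algorithm for Triangulations}\\
If the current vertex $u$ is adjacent to $t$, we move to $t$. Otherwise, let $uab$ be the last crossed triangle that has $u$ as a vertex, and let $z$ be the intersection of $ab$ and $st$. We move to the vertex $v\in\{a,b\}$ that minimizes $|uv|+2|vz|$.

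\medskip
The segment $st$ leaves this triangle through $ab$, since otherwise the next crossed triangle would also have $u$ as a vertex. So $z$ exists, and the next step uses a later triangle. Hence, no vertex is visited twice and the message reaches $t$. The triangles at $u$ are determined by the neighbors of $u$, so the algorithm is 1-local and 0-memory.

\begin{lemma}
\label{lem:walk}
Let $\sigma_1,\dots,\sigma_m$ be the lengths of the shortest sides of the triangles used by the algorithm. The routing path has length at most $2|st|+3\sum_i\sigma_i$, and its vertices lie within distance $6\rho|st|$ of the segment $st$.
\end{lemma}
\begin{proof}
Consider a step from $u$ to $v$ in triangle $uab$, with shortest side of length $\sigma$. By the triangle inequality, $|ua|+2|az|$ is at most $2|uz|+3|ua|$, and also at most $|uz|+3|ab|$. The same holds with $a$ and $b$ exchanged. Hence,
\[
|uv|+2|vz|\leq 2|uz|+3\sigma.
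\]
Let $u_i$ and $z_i$ be the vertex $v$ and the point $z$ of step $i$, with $u_0=z_0=s$. Then
\[
|u_{i-1}u_i|+2|u_iz_i|\leq 2|u_{i-1}z_{i-1}|+2|z_{i-1}z_i|+3\sigma_i.
\]
The points $z_i$ appear in order along $st$, and the final edge has length at most $|u_mz_m|+|z_mt|$. Summing over all steps gives the first claim.

For the second claim, assume that $v=a$. Then $|ua|+2|az|\leq|ub|+2|bz|\leq|ua|+|az|+3|bz|$, so $|vz|\leq 3\min\{|az|,|bz|\}$. The disk of radius $\rho|st|$ around $s$ contains a path from $s$ to $t$. It also contains $a$ or $b$, since otherwise the interior of edge $ab$ separates $s$ from $t$ in this disk. Thus, $\min\{|az|,|bz|\}\leq 2\rho|st|$.
\end{proof}

\begin{theorem}
\label{thm:upper}
There is a deterministic 1-local 0-memory routing algorithm that, on every triangulation with $n$ vertices and spanning ratio $\rho$, travels $O(\rho^5\,4^{\sqrt{\log n}}\log^2 n)\cdot|st|$ between any two vertices $s$ and $t$.
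\end{theorem}
\begin{proof}
Scale such that $|st|=1$, let $\Lambda=4^{\sqrt{\log n}}$, and let $U$ be the set of vertices of the routing path. By Lemma~\ref{lem:walk}, every step has length at most $13\rho$. If $\rho\geq n$ we are done, so assume that $\rho<n$.

We first bound $N_d(U)$ for $1/n\leq d\leq 13\rho$. The vertices within distance $10\rho d$ of $st$ are covered by $O(\rho/d+\rho^2)=O(\rho^3/d)$ squares. We group the other vertices by their distance to $st$, using $O(\log n)$ ranges $[h,2h)$ with $10\rho d\leq h\leq 6\rho$. Each vertex in such a group is an endpoint of an edge that crosses $st$, and this edge has length at least $h$. We cover the group by $O(\rho^2(1+h)/h)$ squares of side $a=h/(10\rho)\in[d,1]$. By Lemma~\ref{lem:endpoints}, the part of the group in each of these is covered by $O(h\Lambda/d)$ squares of side $d$. Summing over all groups gives
\[
N_d(U)=O(\rho^3\Lambda\log n)/d.
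\]

Each step follows a side of its triangle, so the shortest side of this triangle has an endpoint in $U$ and length at most $13\rho$. Different steps use different triangles. By Lemma~\ref{lem:triangles}, the values $\sigma_i\in[d,2d)$ therefore sum to $O(d\cdot\rho^2N_d(U))=O(\rho^5\Lambda\log n)$. There are $O(\log n)$ such ranges between $1/n$ and $13\rho$, and the values $\sigma_i<1/n$ sum to at most~1. The theorem now follows from Lemma~\ref{lem:walk}.
\end{proof}

\subsection{Lower Bound on Routing on the Crossed Triangles}
The factor~2 in the recurrence of Lemma~\ref{lem:endpoints} reflects actual growth: a path can be folded repeatedly without destroying the spanner property. To complete our example to a triangulation, we use a result of Bose and Keil~\cite{CDT}. Given vertices and non-crossing segments between them, called \emph{constraints}, the constrained Delaunay triangulation contains all constraints, and its distances are at most $2.42$ times those in the visibility graph. The distance between two vertices in the visibility graph is the length of a shortest curve between them that does not cross a constraint.

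\begin{theorem}
\label{thm:sleeve}
There are triangulations of constant spanning ratio with vertices $s$ and $t$ such that every path from $s$ to $t$ along edges of crossed triangles has length $2^{\Omega(\sqrt{\log n})}\cdot|st|$.
\end{theorem}
\begin{proof}
Let $h_0=1$ and $h_{i+1}=h_i/(4\cdot 3^i)$. A \emph{box} of depth $i$ is a rectangle of width $3^ih_i$ and height $h_i$, with one marked diagonal. It is \emph{rising} if this diagonal has positive slope, and \emph{falling} otherwise. The box of depth~0 is $[0,1]^2$. We divide each box of depth $i<K$ into a $3^i\times 3^i$ grid, and call the $3^i$ grid rectangles along the marked diagonal its \emph{cells}. A cell has width $h_i$ and height $4h_{i+1}$. In each cell we place two horizontally centered boxes of depth $i+1$, which have width $3h_i/4$. One is rising and lies $h_{i+1}/2$ above the horizontal midline of the cell. The other is its mirror image in this midline.

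We put vertices at both ends of the marked diagonal of each box of depth $K$, and connect them in order of height into a \emph{chain}. The total width of the boxes grows by a factor $3/2$ per level, so the chain has length at least $(3/2)^K$. It has $2^{O(K^2)}$ vertices.

Next, we reflect the chain in the line $x=-1$, and connect $s=(-1,-1)$ and $t=(-1,2)$ to the lower and upper ends of both chains. We triangulate the resulting polygon using the horizontal segments between mirror images and one diagonal per trapezoid. All of these edges are constraints, and $G$ is the constrained Delaunay triangulation. The crossed triangles are those of the polygon. A path along their edges gets from one height to the next by a chain edge or by a longer diagonal, so it has length at least $(3/2)^K$.

It remains to join any two vertices $u$ and $v$ by a curve of length $O(|uv|)$ that does not cross a constraint. It suffices to do so on the right chain, since the two chains, $s$ and $t$ are at distance at least~1 from each other and are joined by edges of constant length. Call a point \emph{free} if it lies on the chain or horizontally to the right of it. The \emph{port} of a cell is the midpoint of its right side.

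Consider a rising box inside a cell $C$; falling boxes are symmetric. By symmetry, the chain crosses the midline of $C$ by a vertical edge. If the box has depth $K$, the vertical segments from its two vertices to this midline are free. Otherwise, let $C'$ be a cell of the box. The vertical segment from the port of $C'$ to the midline of $C$ is free, since every other chain edge at these heights has its endpoints in $C'$ or in lower cells of the box, which lie further left.

Starting at a vertex, we can thus alternately move vertically to a midline and horizontally to a port. Since $h_{i+1}\leq h_i/4$, a vertex in a cell of width $h_i$ reaches the midline of that cell by a free curve of length $O(h_{i+1})$, and its port by one of length $O(h_i)$. We consider the smallest box or cell that contains $u$ and $v$. If it is a box of depth $K$, then $uv$ is an edge. Two cases remain.

\textbf{Case (a):} It is a cell of width $h_i$. Then $|uv|\geq h_{i+1}$. We move from both vertices to the midline and join the two curves along it.

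\textbf{Case (b):} It is a box of depth $i<K$. Then $u$ and $v$ lie in different cells, so $i\geq 1$ and $|uv|\geq h_i/4$. We move to the ports of these cells. The free vertical segment from the right port passes the height of the left port, and from there we move horizontally to the left port.

In both cases the curve is free and has length $O(|uv|)$.
\end{proof}

\section{Routing on Plane Spanners}
In this section, $G$ is any plane $\rho$-spanner, and we show that the exponent in Theorem~\ref{thm:tree} has the right form. We use \emph{face routing}~\cite{Compass,Face}. This is a 1-local algorithm that reaches $t$ on every connected plane graph, and only visits vertices of faces whose closure meets $st$. As in~\cite{AFR}, we restrict it to a bounded region.

Scale such that $|st|=1$, and let $R$ be the square of side $4\rho$ centered at $s$. Let $G_R$ be the component of $s$ in the subgraph induced by the vertices in $R$. It contains $t$. Let $Q$ be the set of vertices on faces of $G_R$ whose closure meets $st$, and let $Z$ be the union of $st$ and the four sides of $R$. We write $g(p)$ for the distance from a point $p$ to $Q\cup Z$, and $A(r)$ for the area of $\{p: g(p)\leq r\}$.

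We first show that $Q\cup Z$ leaves empty corridors at all scales, and then that $A(r)$ is small. The second step is a porosity estimate, of the kind that Koskela and Rohde~\cite{Porosity} proved for boundaries of John domains.

\begin{lemma}
\label{lem:corridor}
Every disk of radius $r$ contains a curve of diameter at least $r/180$ on which $g\geq r/(600\rho)$.
\end{lemma}
\begin{proof}
We first note that each $v\in Q$ lies on a face of $G$ whose closure meets $Z$. Let $F$ be a face of $G_R$ at $v$ whose closure meets $st$, and let $F'\subseteq F$ be a face of $G$ at $v$. If the closure of $F'$ avoids the sides of $R$, then its boundary is connected and lies in $R$. This boundary is then part of $G_R$, so $F'=F$.

Within distance $r/2$ of the center of the given disk, the points within distance $r/20$ of the five segments of $Z$ have area at most $r^2/2<\pi r^2/4$. So some point $p$ there is further than $r/20$ from $Z$. Let $a=r/60$. If no vertex of $Q$ is within distance $a$ of $p$, we take a segment of length $a$ centered at $p$. Otherwise, let $v$ be such a vertex. The disk $D$ of radius $a$ around $v$ has distance at least $a$ from $Z$. By the above, there is a curve from $v$ to the boundary of $D$ that meets $G$ only at $v$.

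Consider the annulus around $v$ with radii $a/3$ and $2a/3$, and the disks of radius $a/(10\rho)$ around all vertices. If some curve crosses the annulus while avoiding these disks, we are done. Otherwise, a cyclic sequence of intersecting disks, each meeting the annulus, winds around $v$. We join the centers of consecutive disks by shortest paths in $G$, which have length at most $a/5$. Each center has distance between $a/3-a/10>a/5$ and $2a/3+a/10<4a/5$ from $v$. So the resulting closed walk lies in the interior of $D$, avoids $v$, and still winds around $v$. It therefore meets the curve from $v$ to the boundary of $D$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:area}
There is an absolute constant $c_0\in(0,1]$ such that $A(r)=O(\rho^3(r/\rho)^{c_0/\rho})$ for $0<r\leq 6\rho$.
\end{lemma}
\begin{proof}
Let $f_r(z)=1/g(z)$ if $r/(1200\rho)\leq g(z)\leq 3r$, and $f_r(z)=0$ otherwise. Take a point $p$ with $g(p)\leq r$ and apply Lemma~\ref{lem:corridor} to the disk of radius $r$ around $p$. Choose the axes such that the curve has horizontal extent at least $r/180$. For a point $z$ of the curve we have $g(z)\leq 2r$. The vertical segment of length $g(z)$ centered at $z$ lies within distance $2r$ of $p$, and on it $g$ lies between $g(z)/2$ and $3g(z)/2$. So the integral of $f_r$ along this segment is at least $2/3$. Hence, the integral of $f_r$ over the disk of radius $2r$ around $p$ is at least $r/270$. Integrating over all such $p$ gives
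\[
\frac{r}{270}\,A(r)\leq 4\pi r^2\int_{\mathbb{R}^2}f_r(z)\,dz.
\]
Let $I(u)=\int_0^u A(r)\,dr/r$. For fixed $z$, the integral $\int_0^u f_r(z)\,dr$ is at most $1200\rho$, and it is zero if $g(z)>3u$. Thus, $I(u)\leq C\rho A(3u)$ for an absolute constant $C\geq 1$. Since $A$ is non-decreasing,
\[
I(9u)\geq I(u)+A(3u)\geq\left(1+\frac{1}{C\rho}\right)I(u).
\]
As $Q\cup Z\subseteq R$, we have $I(18\rho)\leq C\rho A(54\rho)=O(\rho^3)$. The lemma follows from $A(r)\leq I(3r)$, by applying the last display $\lfloor\log_9(6\rho/r)\rfloor$ times.
\end{proof}

Face routing itself may follow a linear number of long edges. We avoid this by simulating it in memory, and exploring the surroundings of a vertex whenever the simulation needs it.

\medskip
\noindent\textbf{Routing Algorithm for Plane Spanners}\\
Let $d=n^{-1/10}$ and $L=2\rho d$. The message stores all edges incident to visited vertices. From a visited vertex, it can then find a closest unvisited vertex with respect to $\delta$, since a shortest path to that vertex passes only through visited vertices.

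To \emph{clear} a vertex $v$, we repeat the following round as long as some unvisited vertex has graph distance at most $L$ from $v$. We walk from $v$ to a closest unvisited vertex. From there, we keep moving to a closest unvisited vertex, as long as the total length of these further moves stays at most $L$. We then return to $v$.

The algorithm clears $s$ and simulates face routing on $G_R$ in memory. Whenever the simulation arrives at an unvisited vertex $v$, the message travels to $v$ by a shortest path through visited vertices and clears $v$, after which the simulation continues. We stop as soon as $t$ is visited.

\begin{theorem}
\label{thm:plane}
There are an absolute constant $c>0$ and a deterministic 1-local routing algorithm that, given $n$ and $\rho$, travels $O(\rho^5 n^{1/2-c/\rho})\cdot|st|$ on every plane $\rho$-spanner with at most $n$ vertices.
\end{theorem}
\begin{proof}
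The message reaches $t$ because the simulation does. We bound the trips between cleared vertices and the rounds separately.

Cover $R$ by $N=O(\rho^2/d^2)$ squares of side $d$. Clearing a vertex visits all vertices in its square, so at most $N$ vertices are cleared. Each of them, other than $s$, has an edge of length $O(\rho)$ to a visited vertex, which is joined to an earlier cleared vertex by a visited path of length at most $2L\leq 4\rho$. Hence, each trip has length $O(\rho N)$, and the trips have total length $O(\rho N^2)=O(\rho^5n^{2/5})$.

For the rounds, we use a packing argument as in the analysis of nearest neighbor tours~\cite{NN}. When a vertex is first visited during a round, let its \emph{weight} be its graph distance to the closest unvisited vertex, or $L$ if that is smaller. A round has length at most $4L$. By the stopping rule, the weights assigned during it sum to at least $L$. So the rounds have total length at most four times the total weight, plus $4L$ for the round in which $t$ is found.

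Let $\mu_i$ be the $i$-th largest weight. Among the $i$ heaviest vertices, any two have graph distance at least the weight of the one visited first. So they are at least $\mu_i/\rho$ apart. They all lie within distance $2L$ of a cleared vertex, and cleared vertices belong to $Q$. The disks of radius $\mu_i/(2\rho)$ around them therefore have disjoint interiors and total area at most $A(3L)$. This gives $\mu_i=O(\rho\sqrt{A(3L)/i})$. By Lemma~\ref{lem:area},
\[
\sum_i\mu_i=O\left(\rho\sqrt{nA(3L)}\right)=O\left(\rho^{5/2}\,n^{1/2-c_0/(20\rho)}\right).
\]
The theorem follows with $c=c_0/20$.
\end{proof}

Clearing $s$ with $L=2\rho$ is the exhaustive search mentioned in the introduction. The same packing argument, applied in a disk of radius $3L$, bounds its ratio by $O(\rho^2\sqrt{n})$ on every $\rho$-spanner.

\section{Conclusion}
We showed that a constant spanning ratio does not guarantee competitive local routing. On plane $\rho$-spanners, for large constant $\rho$, the best ratio is $n^{1/2-\Theta(1/\rho)}$, with or without randomization. On triangulations of constant spanning ratio, a simple 0-memory algorithm achieves $n^{o(1)}$, but no algorithm achieves a constant. Thus, the constant ratios known for Delaunay-type graphs need more than the spanner property, while a subpolynomial ratio needs only that the spanner is triangulated.

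These results also apply to the constrained setting of~\cite{Constraints}. Suppose that the constraints lengthen the shortest path between any two vertices by at most a constant factor. The constrained Delaunay triangulation is then a spanner~\cite{CDT}, so Theorem~\ref{thm:upper} gives ratio $2^{O(\sqrt{\log n})}$ between all pairs of vertices, visible or not. A constant ratio is impossible under this assumption, even on the full visibility graph, since a triangulation is its own visibility graph when all of its edges are constraints.

Several questions remain open. The main one is whether a polylogarithmic ratio is possible on all triangulations of constant spanning ratio. By Theorem~\ref{thm:sleeve}, such an algorithm has to leave the crossed triangles. It would also be interesting to know whether randomization helps on triangulations, and whether the bound of Theorem~\ref{thm:plane} can be achieved with constant memory. Finally, our polynomial lower bound requires $\rho>50$, and we do not know whether there is one for every $\rho>1$.

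\end{document}
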